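\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[semicolon]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\amin}{\alpha_{\min}}
\newcommand{\amax}{\alpha_{\max}}

\title{A Short Proof of Uniqueness for\\ Approval-Voting Incentives in Crowdsourcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approval voting lets a crowdsourcing worker report every option that she considers possible. Shah, Zhou and Peres showed that, for workers with coarse beliefs, a multiplicative payment mechanism elicits these reports truthfully. They also showed that every other truthful mechanism pays strictly more to a worker who selects all the options. Their proof of this uniqueness uses three nested inductions. We give a short, self-contained proof of the full result with a single induction, which shows that the ratio of a competing payment to the multiplicative payment is monotone and hence constant. The proof covers any number of questions, gold standard questions and options, and does not assume that payments are symmetric.
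\end{abstract}

\section{Introduction}

A worker who labels data on a crowdsourcing platform can often rule out some options without knowing which of the others is correct. An approval-voting interface records this partial knowledge by allowing her to select several options. The payment must then discourage two opposite behaviors: leaving out a plausible option, and selecting options indiscriminately.

\citet{szp} solved this problem for workers whose nonzero beliefs all exceed a known value $\rho$. Their mechanism grades the worker on $G$ gold standard questions hidden among $N$ questions. Her bonus is multiplied by $1-\rho$ for each additional option selected, and is lost if she misses a correct option. Their main result, Theorems~4.1 and~4.2 of their paper, says that this mechanism is incentive compatible and that it alone minimizes the payment to a worker who selects everything.

The hard part is uniqueness. When $G<N$, each incentive constraint is a sum over all possible positions of the gold standard, so it mixes many values of the payment function. The original proof isolates these values one at a time. It sorts the vector of grades and runs three nested inductions: on the number of distinct entries, on the size of the last jump, and on the value of the vector read as a numeral. Matching upper and lower bounds are computed separately for the base case and the step of the innermost induction.

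We replace this with one monotonicity argument. Divide a competing mechanism by the multiplicative one, on the vectors of grades with no wrong answer. If $G=N$, the incentive constraints say that this ratio is nondecreasing. It equals one at the smallest and at the largest vector, so it is constant. For $G<N$, extend a vector to length $N$ by repeating its last entry. Every placement of the gold standard then reads either the original vector or a vector with a longer final run of equal entries. By induction on the length of that run, the terms of the second kind vanish, and the argument for $G=N$ applies again.

We recall the model in Section~\ref{sec:setup}, state and prove the two theorems in Section~\ref{sec:mechanism}, and close with a discussion in Section~\ref{sec:discussion}. The one lemma that we need is proved from the definitions in the appendix.

\subsection*{Related literature}

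The model, the mechanism and both theorems are due to \citet{szp}, and several ingredients of our proof come from the same paper. Lemma~\ref{lem:step} is a form of their Lemma~4.3, proved with their choice of beliefs. The deduction of frugality and the treatment of wrong answers follow theirs. Their Appendix~A.3 also extends vectors by a repeated entry and squeezes payments between two bounds. Our contribution is the choice of induction parameter, together with the observation that monotonicity then settles a whole class of vectors at once. This removes the sorting, the two inner inductions and the computation of individual payments. Numbering and comparisons refer to the arXiv version. We know of no simpler earlier proof, although we have not been able to consult the text of the later journal version \citep{sz20}.

Incentive-compatible payments are instances of strictly proper scoring rules \citep{savage,gr}. \citet{sz16} characterize a multiplicative rule for an answer-or-skip interface by a no-free-lunch axiom. Appendix~A.5 of \citet{szp} adapts their tools, and passes from $G=N$ to $G<N$ by an induction on the number of skipped questions in which known terms cancel. Our cancellation is of the same kind, with a final run of an arbitrary value in place of the skipped questions. \citet[Section~3.5]{fk} revisit the answer-or-skip characterization using convex analysis. That characterization has a different interface and hypothesis from the result considered here, and we do not use it.

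\section{Problem setup}\label{sec:setup}

Write $[K]=\{1,\ldots,K\}$, with $[0]=\emptyset$. There are $N\geq1$ questions, each having $B\geq2$ options of which one is correct. The gold standard is a uniformly random set of $G$ questions, where $1\leq G\leq N$, and is hidden from the worker. Her belief about question $i$ is a probability distribution $p_i$ on $[B]$, and her beliefs about different questions are independent. She responds to question $i$ with a nonempty set $A_i\subseteq[B]$.

\medskip\noindent\textbf{Payment function.}
The \emph{evaluation} $X_i$ of this response is $|A_i|$ if $A_i$ contains the correct option, and $-|A_i|$ otherwise. It lies in $\mathcal{X}=\{-(B-1),\ldots,-1,1,\ldots,B\}$. Given $\amin<\amax$, a \emph{mechanism} is a function
\[
f:\mathcal{X}^G\to[\amin,\amax]\qquad\text{with}\qquad f(1,\ldots,1)=\amax .
\]
It need not be symmetric in its arguments.

\medskip\noindent\textbf{Expected payment.}
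For a vector $x$ of length $N$ and a set $S=\{j_1<\cdots<j_G\}\subseteq[N]$, let $x_S=(x_{j_1},\ldots,x_{j_G})$. The worker expects to be paid
\begin{equation}\label{eq:pay}
\binom{N}{G}^{-1}\sum_S \E\big[f(X_S)\big],
\end{equation}
where the expectation is under her beliefs. Here and below, $S$ ranges over all $G$-element subsets of $[N]$.

\medskip\noindent\textbf{Goal.}
The aim is to elicit the support of each belief, while paying as little as possible for the uninformative response that selects every option. Fix $\rho\in(0,1/B)$.

\begin{definition}[Coarse beliefs]
Beliefs are coarse if every $p_i(b)$ is either zero or greater than $\rho$.
\end{definition}

\begin{definition}[Incentive compatibility]
A mechanism is incentive compatible if, for all coarse beliefs, the unique maximizer of~\eqref{eq:pay} is the response in which each $A_i$ is the support of $p_i$.
\end{definition}

\begin{definition}[Frugality]
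An incentive-compatible mechanism is frugal if it minimizes $f(B,\ldots,B)$ among all incentive-compatible mechanisms $f$.
\end{definition}

\section{Incentive mechanism}\label{sec:mechanism}

Put $q=1-\rho$. The mechanism of \citet{szp} is
\[
f^*(x)=
\begin{cases}
\amin+(\amax-\amin)\,q^{\sum_{i=1}^G(x_i-1)} & \text{if } x\in[B]^G,\\[2pt]
\amin & \text{if $x$ has a negative entry.}
\end{cases}
\]
Their main result consists of the next two statements.

\begin{theorem}\label{thm:works}
The mechanism $f^*$ is incentive compatible and frugal.
\end{theorem}

\begin{theorem}\label{thm:unique}
If $f$ is an incentive-compatible mechanism with $f(B,\ldots,B)\leq f^*(B,\ldots,B)$, then $f=f^*$ on all of $\mathcal{X}^G$.
\end{theorem}

An increasing affine change of all payments preserves both statements, so we take $\amin=0$ and $\amax=1$ from now on. For a mechanism $f$, define
\[
h(x)=\frac{f(x)}{f^*(x)}\qquad\text{for }x\in[B]^G .
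\]
In particular, $h(1,\ldots,1)=1$.

\subsection*{Proof of Theorem~\ref{thm:works}}

\noindent\textbf{Incentive compatibility.}
Let $T_i$ be the support of $p_i$, and put $w_i(A)=p_i(A)\,q^{|A|-1}$. If $A$ omits $k$ options of $T_i$, then coarseness and Bernoulli's inequality give $p_i(A)\leq1-k\rho\leq q^k$. Hence
\[
w_i(A)\;\leq\;q^{|A\cup T_i|-1}\;\leq\;q^{|T_i|-1}\;=\;w_i(T_i).
\]
The first inequality is strict if $T_i\not\subseteq A$, and the second is strict if $A\not\subseteq T_i$. By independence, the expected payment under $f^*$ is the average over $S$ of $\prod_{i\in S}w_i(A_i)$. Each product is at most $\prod_{i\in S}w_i(T_i)>0$, and is strictly smaller if $A_i\neq T_i$ for some $i\in S$. Every question belongs to some $S$, so $f^*$ is incentive compatible.

\medskip\noindent\textbf{Frugality.}
The following lemma expresses that a worker cannot gain by dropping barely plausible options, at most one from each question. It is proved in Appendix~\ref{app:step}.

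\begin{lemma}\label{lem:step}
Let $f$ be incentive compatible, and let $y,z\in[B]^N$ satisfy $z-y\in\{0,1\}^N$. Form a random vector $Y$ from $y$ by negating each entry with $z_i>y_i$, independently with probability $\rho$. Then
\begin{equation}\label{eq:step}
\sum_S f^*(z_S)\big(h(z_S)-h(y_S)\big)\;\geq\;\sum_S\E\big[f(Y_S)\,\mathbf{1}\{Y_S\neq y_S\}\big]\;\geq\;0 .
\end{equation}
\end{lemma}

Taking $y=(t,\ldots,t)$ and $z=(t+1,\ldots,t+1)$ shows that $h(t,\ldots,t)$ is nondecreasing in $t\in[B]$. Thus $h(B,\ldots,B)\geq1$ for every incentive-compatible $f$, which says that $f^*$ is frugal. \qed

\subsection*{Proof of Theorem~\ref{thm:unique}}

The hypothesis says that $h(B,\ldots,B)\leq1$.

\medskip\noindent\textbf{No wrong answers.}
For $0\leq m\leq G-1$, let
\[
C_m=\{x\in[B]^G : x_{m+1}=\cdots=x_G\}.
\]
We show by induction on $m$ that $h=1$ on $C_m$. Since $C_{G-1}=[B]^G$, this gives $f=f^*$ on $[B]^G$. So suppose that $m=0$, or that $h=1$ on $C_{m-1}$.

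Extend each $x\in C_m$ to a vector $\bar x\in[B]^N$ by repeating its last entry, and consider any $S=\{j_1<\cdots<j_G\}$. If $[m]\subseteq S$, as is always the case when $m=0$, then $\bar x_S=x$. Otherwise $j_m>m$, so $\bar x_S\in C_{m-1}$ and $h(\bar x_S)=1$.

Now let $u,v\in C_m$ satisfy $v-u\in\{0,1\}^G$, and apply Lemma~\ref{lem:step} with $y=\bar u$ and $z=\bar v$. On the left of~\eqref{eq:step}, the terms with $[m]\not\subseteq S$ vanish. The remaining terms, of which there is at least one, all equal $f^*(v)\big(h(v)-h(u)\big)$. Therefore
\begin{equation}\label{eq:mono}
h(u)\leq h(v)\qquad\text{whenever } u,v\in C_m \text{ and } v-u\in\{0,1\}^G .
\end{equation}
Fix $x\in C_m$. As $t$ runs from $1$ to $B$, the entrywise minimum $\min(x,t)$ moves from $(1,\ldots,1)$ to $x$, and the entrywise maximum $\max(x,t)$ moves from $x$ to $(B,\ldots,B)$. Both paths stay in $C_m$, and each of their steps lies in $\{0,1\}^G$. By~\eqref{eq:mono},
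\[
1=h(1,\ldots,1)\;\leq\;h(x)\;\leq\;h(B,\ldots,B)\leq1 ,
\]
which completes the induction.

\medskip\noindent\textbf{Some wrong answer.}
Let $x\in\mathcal{X}^G$ have $k\geq1$ negative entries. Put $y=(|x_1|,\ldots,|x_G|,1,\ldots,1)\in[B]^N$, and obtain $z$ by adding one to $y$ at those $k$ positions. Negative evaluations have magnitude at most $B-1$, so $z\in[B]^N$. The left side of~\eqref{eq:step} is zero because $h=1$ on $[B]^G$. The middle sum has nonnegative terms, and its term $S=[G]$ is at least $\Pr(Y_{[G]}=x)\,f(x)=\rho^kf(x)$. Hence $f(x)=0=f^*(x)$. \qed

\section{Discussion and open problems}\label{sec:discussion}

\noindent\textbf{Weaker hypotheses.}
The proofs of frugality and uniqueness use only that reporting the supports is a best response for the competing mechanism, not that it is the only one. They use $f\geq\amin$ and $f(1,\ldots,1)=\amax$, but never the upper bound on the other payments. Both theorems also hold when the gold standard is drawn from any fixed distribution that gives every $G$-element set positive probability. One simply inserts these probabilities as weights in each sum over $S$.

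\medskip\noindent\textbf{Approximate frugality.}
Suppose that an incentive-compatible mechanism pays $\varepsilon$ more than $f^*$ to a worker who selects everything. The terms that vanish in our induction then become error terms. It would be interesting to determine the largest possible distance from $f^*$ as a function of $\varepsilon$, $N$, $G$, $B$ and $\rho$.

\appendix
\section{Proof of Lemma~\ref{lem:step}: Dropping an option}\label{app:step}

Let $I=\{i:z_i>y_i\}$, and fix $r\in(\rho,1/B)$. For $i\notin I$, let $p_i$ be uniform on $[y_i]$. For $i\in I$, let $p_i$ put mass $r$ on option $y_i+1$ and spread the rest evenly over $[y_i]$. These beliefs are coarse, since $1/y_i\geq1/B$ for all $i$, and $(1-r)/y_i\geq(1-r)/(B-1)>1/B$ for $i\in I$.

Selecting the supports $[z_i]$ yields the evaluation vector $z$ with certainty. Selecting the sets $[y_i]$ yields a vector distributed as $Y$, with $r$ in place of $\rho$. The first response earns at least as much as the second in expectation, and the latter expectation is a polynomial in $r$. Letting $r\downarrow\rho$ gives
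\[
\sum_S f(z_S)\;\geq\;\sum_S\E\big[f(Y_S)\big].
\]
On the left, $f(z_S)=f^*(z_S)\,h(z_S)$. On the right, the event $Y_S=y_S$ has probability $q^{|I\cap S|}=f^*(z_S)/f^*(y_S)$, so it contributes $f^*(z_S)\,h(y_S)$ to the term indexed by $S$. Subtracting these contributions from both sides gives the first inequality in~\eqref{eq:step}. The second holds because $f\geq0$. \qed

\begin{thebibliography}{9}

\bibitem[Frongillo and Kash(2012)]{fk}
R.~M. Frongillo and I.~A. Kash.
General truthfulness characterizations via convex analysis.
arXiv:1211.3043, 2012. The section cited is in the revised version.

\bibitem[Gneiting and Raftery(2007)]{gr}
T.~Gneiting and A.~E. Raftery.
Strictly proper scoring rules, prediction, and estimation.
\emph{Journal of the American Statistical Association}, 102(477):359--378, 2007.

\bibitem[Savage(1971)]{savage}
L.~J. Savage.
Elicitation of personal probabilities and expectations.
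\emph{Journal of the American Statistical Association}, 66(336):783--801, 1971.

\bibitem[Shah and Zhou(2016)]{sz16}
N.~B. Shah and D.~Zhou.
Double or nothing: Multiplicative incentive mechanisms for crowdsourcing.
\emph{Journal of Machine Learning Research}, 17(165):1--52, 2016.

\bibitem[Shah and Zhou(2020)]{sz20}
N.~B. Shah and D.~Zhou.
Approval voting and incentives in crowdsourcing.
\emph{ACM Transactions on Economics and Computation}, 2020.

\bibitem[Shah et~al.(2015)Shah, Zhou, and Peres]{szp}
N.~B. Shah, D.~Zhou, and Y.~Peres.
Approval voting and incentives in crowdsourcing.
In \emph{Proceedings of the 32nd International Conference on Machine Learning}, PMLR 37:10--19, 2015. Full version: arXiv:1502.05696.

\end{thebibliography}

\end{document}
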